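\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz-cd}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\FM}{\mathbb{F}}
\newcommand{\km}{\Bbbk}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rmod}{\mathrm{mod}\text{-}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Loc}{Loc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{known}{Theorem}
\newtheorem{restatedinner}{Theorem}
\newenvironment{restated}[1]{\renewcommand\therestatedinner{#1}\restatedinner}{\endrestatedinner}
\theoremstyle{definition}
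\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title{Projective objects in recollements of abelian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the projective objects in the middle term of an arbitrary recollement of abelian categories, and determine exactly when that category has enough projectives or has projective covers. This removes all finiteness hypotheses from a theorem of Wiggins. The answer takes a simple form for length categories, for Grothendieck categories, and for categories that are linear over a complete local ring. Examples show that none of the resulting conditions can be omitted.

As an application we extend the theorem of Cipriani and Woolf on projective perverse sheaves from fields to noetherian rings of finite global dimension. For a variety whose strata have finite fundamental groups, a single finite $\ZM$-algebra describes the perverse sheaves over $\ZM$ and over every field.
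\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{recollement} presents an abelian category $\A$ as glued from a Serre subcategory $\A_Z$ and the corresponding quotient $\A_U$, by means of two adjoint triples
\begin{equation}\label{rec}
\begin{tikzcd}[column sep=huge]
\A_Z \arrow[r,"i_*"] & \A \arrow[l,shift right=5,"i^*"'] \arrow[l,shift left=5,"i^!"] \arrow[r,"j^*"] & \A_U \arrow[l,shift right=5,"j_!"'] \arrow[l,shift left=5,"j_*"]
\end{tikzcd}
\end{equation}
The notation comes from perverse sheaves on a space with a closed subspace $Z$ and open complement $U$ \cite{BBD82}. Modules over a ring with a chosen idempotent give a second family of examples. Iterating recollements along a poset leads to the \emph{stratifications} of Wiggins \cite{Wig}.

This paper is about the existence of projective objects in $\A$. We say that a category has \emph{enough projectives} if each object is a quotient of a projective, and that it \emph{has projective covers} if each object has one. (In \cite{Wig} the first phrase is used for the second property. The two agree for length categories, see \cite{Kra15}.)

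Projective perverse sheaves over a field were constructed under geometric hypotheses in \cite{MiV87,Vil94,BGS96}. Cipriani and Woolf \cite{CW21} showed that, for finitely many strata and simple objects, their existence depends only on the local systems on the strata. They also proved a version for glued $t$-structures with length hearts. The most general result for abelian recollements that we know is the following.

\begin{known}[{Wiggins \cite[Theorem 5.10]{Wig}}]
Let $\A$ in \eqref{rec} be a length category with finitely many simple objects, and suppose $\dim_{\End(L)}\Ext^1_\A(S,L)$ is finite for all simple $S,L$. Then $\A$ has enough projectives exactly when $\A_Z$ and $\A_U$ do.
\end{known}

Here we drop all three hypotheses. The conclusion then fails, and we identify the obstructions exactly. Parra and Vit\'oria \cite{PV19} study the parallel gluing problem for Grothendieck's axioms and for generators. Triangulated counterparts, the gluing of silting objects, are in \cite{LVY14,SZ22}.

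\subsection{Outline and explanation of main results}
A projective object $Q$ of $\A_Z$ defines two functors to abelian groups:
\[
F_Q:=\Hom_{\A_Z}(Q,i^*j_*(-))\ \text{ on }\A_U,\qquad
E_Q:=\Ext^2_\A(i_*Q,i_*(-))\ \text{ on }\A_Z .
\]
An element $u\in F_Q(Y)$ is \emph{generating} if every element of every $F_Q(W)$ is its image under a morphism $Y\to W$. It is \emph{minimal} if moreover every endomorphism of $Y$ fixing $u$ is invertible. These notions are set up in Section \ref{sec:prelim}.

In Section \ref{sec:proj} we classify the projective objects of $\A$ in terms of $F_Q$ and $E_Q$ (Theorem \ref{thm:class}). This gives a criterion for enough projectives that applies to every recollement (Corollary \ref{cor:enough}). In Section \ref{sec:enough} we deduce the main result.

\begin{restated}{\ref{thm:main}}
In any recollement, $\A$ has projective covers if and only if $\A_Z$ and $\A_U$ have projective covers and, for every projective $Q\in\A_Z$, the functor $F_Q$ has a minimal generating element and $E_Q$ is representable.
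\end{restated}

For length categories the condition on $E_Q$ disappears, and the condition on $F_Q$ becomes numerical.

\begin{restated}{\ref{thm:length}}
Let $\A$ be a length category. Then $\A$ has enough projectives if and only if $\A_Z$ and $\A_U$ do and, for each simple $S\in\A_Z$,
\[
\sum_{L}\dim_{\End(L)}\Hom_{\A_Z}(S,i^*j_*L)<\infty ,
\]
where $L$ runs over the isomorphism classes of simple objects of $\A_U$.
\end{restated}

For large categories, exactness of products takes over the role of $\Ext$-finiteness.

\begin{restated}{\ref{thm:groth}}
Let $\A$ be complete and cocomplete with a generator (for instance, a Grothendieck category), and let $\A_U$ have enough projectives. Then $\A$ has enough projectives if and only if $\A_Z$ does and products in $\A$ are exact.
\end{restated}

In Section \ref{sec:finite} we work over a commutative noetherian ring $R$. An $R$-linear category is \emph{finite over $R$} if it is equivalent to the category $\rmod B$ of finitely generated modules over a module-finite $R$-algebra $B$. Over a field, a category with a finite stratification is finite exactly when its strata categories are \cite[Corollary 5.12]{Wig}. Over a complete local ring one more condition is needed.

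\begin{restated}{\ref{thm:local}}
Let $R$ be complete local, and let $\A$ be an $R$-linear abelian category with a stratification by a finite poset. Then $\A$ is finite over $R$ if and only if every stratum category is finite over $R$ and all the $R$-modules $\Ext^2_\A(X,X')$ are finitely generated.
\end{restated}

This statement is false for $R=\ZM$. For hearts of glued $t$-structures, however, we prove a finiteness theorem over every $R$ (Theorem \ref{thm:heart}).

In Section \ref{sec:perv} we use that theorem to extend \cite[Corollary 5.2]{CW21} for varieties, and its equivariant analogue \cite[Corollary 5.14]{Wig}, to coefficient rings of finite global dimension (Theorem \ref{thm:perv}). When the fundamental groups are finite, the algebras of Cipriani and Woolf for different fields have a common integral form, up to Morita equivalence (Corollary \ref{cor:integral}). Projective perverse sheaves over rings were constructed earlier for acyclic strata with $\ell$-adic integer coefficients \cite{RSW14}, and on affine Grassmannians \cite{MV07}.

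Section \ref{sec:ex} contains the counterexamples. In particular, neither $\Ext^1$-finiteness nor the finiteness of the number of simple objects can simply be deleted from Wiggins' theorem.

\section{Preliminaries}\label{sec:prelim}

All functors are additive, and $\Ext$ means Yoneda $\Ext$.

\begin{defn}
A diagram \eqref{rec} of abelian categories is a \emph{recollement} if $(i^*,i_*,i^!)$ and $(j_!,j^*,j_*)$ are adjoint triples, $i_*$, $j_!$ and $j_*$ are fully faithful, and the essential image of $i_*$ is the kernel of $j^*$.
\end{defn}

A \emph{stratification} of $\A$ by a finite poset $\Lambda$ \cite[Definition 2.4]{Wig} provides Serre subcategories $\A_\Gamma$ for the lower sets $\Gamma\subset\Lambda$, with $\A_\emptyset=0$ and $\A_\Lambda=\A$. For $\lambda$ maximal in $\Gamma$ it provides a recollement $\A_{\Gamma\setminus\{\lambda\}}\to\A_\Gamma\to\A_\lambda$, where $\A_\lambda$ is the \emph{stratum category}. We need none of the other axioms.

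Fix a recollement and identify $\A_Z$ with its image under $i_*$. Put
\[
\Phi:=i^*j_*,\qquad \Psi:=i^!j_!,\qquad j_{!*}:=\im(j_!\to j_*).
\]
The following facts are standard, see \cite{Kuh94,FP04} or \cite[Sections 2 and 3]{Wig}.
\begin{enumerate}
\item[(P1)] The objects $i^*X$ and $i^!X$ are the largest quotient and the largest subobject of $X$ in $\A_Z$, and $i^*j_!=0=i^!j_*$. The kernel $tX$ of $X\to i^*X$ is the image of $j_!j^*X\to X$. The functors $i^*$ and $j_!$ preserve projectives.
\item[(P2)] The functor $j_{!*}$ preserves epimorphisms. There are natural exact sequences $0\to\Psi W\to j_!W\to j_{!*}W\to0$ and $0\to j_{!*}W\to j_*W\to\Phi W\to0$.
\item[(P3)] If $i^*X=0$, there is a natural epimorphism $X\to j_{!*}j^*X$ with kernel $i^!X$. Hence every $X$ has a filtration with factors $i^!tX$, $j_{!*}j^*X$, $i^*X$.
\end{enumerate}
An object killed by both $i^*$ and $j^*$ is zero. Applying this to cokernels gives:
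\begin{enumerate}
\item[(P4)] A morphism $\phi$ is an epimorphism if and only if $i^*\phi$ and $j^*\phi$ are. In particular, if $i^*\phi$ and $j^*\phi$ are essential epimorphisms then so is $\phi$.
\item[(P5)] If $i^*X$ and $j_{!*}j^*X$ are quotients of projectives $P$ and $P'$ of $\A$, then $X$ is a quotient of $P\oplus P'$. (Lift the two maps to $X$ and $tX$, and use (P4).)
\end{enumerate}

\subsection{The triple of an object}
Applying $i^*$ to the unit $X\to j_*j^*X$ gives a morphism $u_X\colon i^*X\to\Phi j^*X$, natural in $X$. We call $(i^*X,j^*X,u_X)$ the \emph{triple} of $X$. Every morphism $u\colon Q\to\Phi Y$ in $\A_Z$ arises in this way. Indeed the pullback $M(u):=j_*Y\times_{\Phi Y}Q$ lies in an exact sequence
\begin{equation}\label{eq:M}
0\to j_{!*}Y\to M(u)\to Q\to0 ,
\end{equation}
and its triple is $(Q,Y,u)$. Descriptions of objects by such data go back to \cite{MV86,FP04}.

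\begin{lemma}\label{lem:basic}
Let $V\in\A_Z$, $W\in\A_U$ and $X\in\A$.
\begin{enumerate}
\item[(i)] $\Ext^1(V,j_*W)=0=\Ext^1(j_!W,V)$.
\item[(ii)] $\Ext^1(V,j_{!*}W)\simeq\Hom(V,\Phi W)$ and $\Ext^1(j_{!*}W,V)\simeq\Hom(\Psi W,V)$, naturally in $V$ and $W$.
\item[(iii)] There is a natural exact sequence
\[
0\to\Hom(X,j_{!*}W)\xrightarrow{j^*}\Hom(j^*X,W)\to\Hom(i^*X,\Phi W)\to\Ext^1(X,j_{!*}W)
\]
in which $f\colon j^*X\to W$ is sent to $\Phi(f)\circ u_X$.
\item[(iv)] $\Phi$ is half exact, i.e.\ it sends short exact sequences to sequences that are exact in the middle.
\end{enumerate}
\end{lemma}

\begin{proof}
An extension $0\to j_*W\to X\to V\to0$ is split by the unit $X\to j_*j^*X\simeq j_*W$. Together with the dual argument this proves (i). The long exact sequences attached to (P2) give (ii) and (iii).

For (iv), let $0\to W'\to W\to W''\to0$ be exact. The kernel of $j_*W\to j_*W''$ is $j_*W'$, and $j_{!*}W\to j_{!*}W''$ is an epimorphism. By the snake lemma, $j_*W'$ maps onto $\ker(\Phi W\to\Phi W'')$.
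\end{proof}

For projective $Q\in\A_Z$, the functor $F_Q=\Hom(Q,\Phi(-))$ is therefore half exact. The functor $E_Q=\Ext^2_\A(Q,-)$ is left exact on $\A_Z$, because $\Ext^1_\A(Q,-)$ vanishes there.

\subsection{Generating elements}
Let $F$ be a functor from an abelian category to abelian groups. For $u\in F(Y)$ and $f\colon Y\to W$ write $fu:=F(f)(u)$.

\begin{defn}
Say that $u$ is \emph{generating} if $f\mapsto fu$ maps $\Hom(Y,W)$ onto $F(W)$ for all $W$. A generating element $u$ is
\begin{enumerate}
\item[(i)] \emph{minimal} if every $f\colon Y\to Y$ with $fu=u$ is invertible;
\item[(ii)] \emph{admissible} if, for every epimorphism $q\colon W'\to W$ and every $h\colon Y\to W$ with $hu=0$, there is $h'\colon Y\to W'$ with $qh'=h$ and $h'u=0$.
\end{enumerate}
\end{defn}

In the language of Auslander \cite{Aus66}, a generating element exhibits $F$ as a finitely generated functor. A minimal one is a projective cover of $F$, and any two minimal generating elements correspond under an isomorphism.

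\begin{lemma}\label{lem:min}
Let $u\in F(Y)$ be a minimal generating element. If $F$ is half exact then $u$ is admissible. If $F$ is left exact then $u$ represents $F$.
\end{lemma}

\begin{proof}
Let $q,h$ be as in the definition, and let $Y'$ be the kernel of the epimorphism $(h,-q)\colon Y\oplus W'\to W$. By half exactness $(u,0)$ comes from $F(Y')$. As $u$ is generating, there are $s_1\colon Y\to Y$ and $s_2\colon Y\to W'$ with $hs_1=qs_2$, $s_1u=u$ and $s_2u=0$. Then $s_1$ is invertible, and $h'=s_2s_1^{-1}$ is as required.

If $F$ is left exact and $hu=0$, then $u$ comes from $F(\ker h)$. So $u=su$ for an endomorphism $s$ with $hs=0$. As $s$ is invertible, $h=0$.
\end{proof}

\begin{defn}
Say that $F$ \emph{has supports} if for each $\xi\in F(K)$ there is a subobject $N\subset K$ such that a morphism $g\colon K\to V$ satisfies $g\xi=0$ exactly when $g|_N=0$.
\end{defn}

\begin{lemma}\label{lem:supp}
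The following have supports: representable functors, subfunctors of functors with supports, and left exact functors on length categories.
\end{lemma}

\begin{proof}
In the first case take $N=\im\xi$. The second case is immediate. In the third, the subobjects $N\subset K$ with $\xi\in F(N)\subset F(K)$ are closed under finite intersections, so there is a least one. It works, because $g\xi=0$ exactly when $\xi\in F(\ker g)$.
\end{proof}

\section{Projective objects in a recollement}\label{sec:proj}

In this section we show that a projective object is determined by its triple, and we find the triples that occur. No assumption is made on the recollement.

\begin{thm}\label{thm:class}
Let $Q\in\A_Z$ be projective and let $u\in F_Q(Y)$. The following are equivalent.
\begin{enumerate}
\item Some projective $P\in\A$ has triple isomorphic to $(Q,Y,u)$.
\item The element $u$ is admissible and $E_Q$ is representable.
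\item The element $u$ is admissible and $E_Q$ has supports.
\item The element $u$ is admissible and $\Ext^1_\A(M(u),-)$ is representable on $\A_Z$.
\end{enumerate}
In this case $P$ is the projective cover of $M(u)$. Thus the isomorphism classes of projectives in $\A$ correspond bijectively to those of triples satisfying \textup{(2)}.
\end{thm}

The proof uses the following test for projectivity.

\begin{lemma}\label{lem:test}
Let $X\in\A$ have triple $(Q,Y,u)$ with $Q$ projective and $u$ admissible. If $\Ext^1(X,V)=0$ for all $V\in\A_Z$, then $X$ is projective.
\end{lemma}

\begin{proof}
By (P3) it is enough to split every extension $0\to j_{!*}W\to X'\to X\to0$. Applying $i^*$ identifies $i^*X'$ with $Q$. Applying $j^*$ gives an exact sequence
\[
0\to W\xrightarrow{\iota}Y'\xrightarrow{q}Y\to0,
\]
and $u':=u_{X'}\in F_Q(Y')$ satisfies $qu'=u$.

Write $u'=fu$. Then $(1-qf)u=0$, so there is $g\colon Y\to Y'$ with $qg=1-qf$ and $gu=0$. Hence $s=f+g$ is a section of $q$ with $su=u'$. The corresponding retraction $r\colon Y'\to W$ has $rs=0$, so $ru'=0$. By Lemma \ref{lem:basic}(iii), $r=j^*\tilde r$ for some $\tilde r\colon X'\to j_{!*}W$. Since $r\iota=1$, the injectivity in the same lemma shows that $\tilde r$ restricts to the identity of $j_{!*}W$.
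\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
$(1)\Rightarrow(2)$. By Lemma \ref{lem:basic}(iii), $u$ is generating and
\[
\{h\colon Y\to W\mid hu=0\}\simeq\Hom(P,j_{!*}W).
\]
The right side preserves epimorphisms in $W$, so $u$ is admissible. Let $N\in\A_Z$ be the kernel of $j_!Y\to tP$. For $V\in\A_Z$ we have natural isomorphisms
\[
\Ext^2(Q,V)\simeq\Ext^1(tP,V)\simeq\Hom(N,V).
\]
The first holds because $P$ is projective, and the second because $\Hom(j_!Y,V)=0=\Ext^1(j_!Y,V)$.

$(2)\Rightarrow(3)$ is Lemma \ref{lem:supp}.

$(3)\Rightarrow(4)$. Put $M=M(u)$. By \eqref{eq:M} and Lemma \ref{lem:basic}(ii) there is an exact sequence, natural in $V\in\A_Z$,
\[
0\to\Ext^1(M,V)\to\Hom(\Psi Y,V)\to E_Q(V).
\]
By the Yoneda lemma the last map is $g\mapsto g\xi$ for some $\xi\in E_Q(\Psi Y)$. If $N$ is the support of $\xi$, then $\Ext^1(M,V)\simeq\Hom(\Psi Y/N,V)$.

$(4)\Rightarrow(1)$. Let $0\to C\to P\to M\to0$, with $C\in\A_Z$, be the universal element. The connecting map $\Hom(C,V)\to\Ext^1(M,V)$ is bijective for $V\in\A_Z$, so $\Hom(M,V)\simeq\Hom(P,V)$. Thus both $i^*$ and $j^*$ invert $P\to M$, and $P$ has triple $(Q,Y,u)$.

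Let $0\to V\to X\to P\to0$ be an extension with $V\in\A_Z$. The kernel of $X\to M$ lies in $\A_Z$, so universality gives a morphism $P\to X$ over $M$. The composite $P\to X\to P$ induces an endomorphism of $C$ fixing the universal element, which must be the identity. So this composite is invertible and the extension splits. By Lemma \ref{lem:test}, $P$ is projective.

Finally, for any $P$ as in (1), the maps $P\to j_*Y$ and $P\to Q$ define a morphism $P\to M(u)$ that is inverted by $i^*$ and $j^*$. It is a projective cover by (P4).
\end{proof}

Call $(Q,Y,u)$ a \emph{projective triple} if $Q$ is projective and condition (2) holds.

\begin{cor}\label{cor:enough}
In any recollement, $\A$ has enough projectives if and only if the following two conditions hold.
\begin{enumerate}
\item[(i)] For each $V\in\A_Z$ there are a projective triple $(Q,Y,u)$ and an epimorphism $Q\to V$.
\item[(ii)] For each $W\in\A_U$ there are a projective triple $(Q,Y,u)$ and an epimorphism $h\colon Y\to W$ with $hu=0$.
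\end{enumerate}
If $\A_U$ has enough projectives, then \textup{(ii)} holds with $Q=0$.
\end{cor}

\begin{proof}
Condition (i) says that each $V$ is a quotient of a projective of $\A$. By Lemma \ref{lem:basic}(iii) and (P4), condition (ii) says the same of each $j_{!*}W$. Now apply (P5).
\end{proof}

\section{Recollements with enough projectives}\label{sec:enough}

In this section we prove the main theorem, and then treat length categories and Grothendieck categories. Passing to opposite categories gives the corresponding statements for injectives.

\subsection{Projective covers}

\begin{thm}\label{thm:main}
In any recollement, $\A$ has projective covers if and only if $\A_Z$ and $\A_U$ have projective covers and, for every projective $Q\in\A_Z$, the functor $F_Q$ has a minimal generating element and $E_Q$ is representable. The statement remains true with ``is representable'' replaced by ``has supports''.
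\end{thm}

We first consider one $Q$ at a time.

\begin{prop}\label{prop:cover}
A projective object $Q$ of $\A_Z$ has a projective cover in $\A$ if and only if $F_Q$ has a minimal generating element and $E_Q$ has supports. In that case $E_Q$ is representable.
\end{prop}

\begin{proof}
Let $P\to Q$ be a projective cover. The epimorphism $i^*P\to Q$ is essential and split, so it is an isomorphism. By Theorem \ref{thm:class}, $E_Q$ is representable and $u=u_P$ is generating. Suppose $fu=u$. Then $(j_*f,1_Q)$ defines an endomorphism of $M(u)$, which lifts to an endomorphism $\phi$ of $P$ over $Q$ with $j^*\phi=f$. As $P\to Q$ is a projective cover, $\phi$ is invertible, and hence so is $f$.

Conversely, let $u\in F_Q(Y)$ be minimal. By Lemma \ref{lem:min} and Theorem \ref{thm:class} there is a projective $P$ with triple $(Q,Y,u)$. If a subobject $X\subset P$ maps onto $Q$, then $P$ has an endomorphism $\phi$ over $Q$ with image in $X$. We have $i^*\phi=1$ and $(j^*\phi)u=u$, so $j^*\phi$ is invertible. By (P4), $\phi$ is an epimorphism. Thus $X=P$.
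\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\A$ has projective covers then so do $\A_U$ and $\A_Z$, by \cite[Propositions 5.6 and 5.7]{Wig}, which hold for arbitrary recollements. The other conditions follow from Proposition \ref{prop:cover}. For the converse, let $X\in\A$.

\emph{Step 1. Construction of an epimorphism.}
Let $Q\to i^*X$ be a projective cover in $\A_Z$, and let $P\to Q$ be a projective cover in $\A$, given by Proposition \ref{prop:cover}. The composite $P\to i^*X$ is essential. Lift it to $a\colon P\to X$ and put $C=\cok a$, so that $i^*C=0$. If $Y\to j^*C$ is a projective cover in $\A_U$, then $P':=j_!Y\to C$ is a projective cover by (P4). Lift it to $b\colon P'\to X$. Then $(a,b)\colon P\oplus P'\to X$ is an epimorphism.

\emph{Step 2. This epimorphism is essential.}
Let $S\subset P\oplus P'$ map onto $X$. The maps $P'\to i^*X$ and $P\to C$ are zero, while $P\to i^*X$ and $P'\to C$ are essential. So $S$ projects onto both $P$ and $P'$. Choose a section $(1,g)\colon P\to S$ and put $S'=S\cap P'$. Then $S=\im(1,g)\oplus S'$, so $g$ induces an epimorphism $\bar g\colon P\to P'/S'$.

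The cokernel of $\ker\bar g\to Q$ lies in $\A_Z$ and is a quotient of $P'/S'$. It is zero, since $i^*P'=0$. As $P\to Q$ is essential, $\ker\bar g=P$. Hence $S'=P'$ and $S=P\oplus P'$.
\end{proof}

\subsection{Length categories}
If $\A$ is a length category then so are $\A_Z$ and $\A_U$, and conversely \cite[Proposition 3.6]{Wig}. Sums over $L$ run over isomorphism classes of simple objects.

\begin{thm}\label{thm:length}
Let $\A$ be a length category. Then $\A$ has enough projectives if and only if $\A_Z$ and $\A_U$ do and, for each simple $S\in\A_Z$,
\begin{equation}\label{eq:sum}
\sum_{L\in\A_U}\dim_{\End(L)}\Hom(S,\Phi L)<\infty .
\end{equation}
\end{thm}

Since $\Hom(S,\Phi L)\simeq\Ext^1(S,j_{!*}L)$, this contains Wiggins' theorem. The next lemma adapts the maximal length argument of \cite{CW21,Wig} to functors.

Let $F$ be a half exact functor on a length category. Call $u\in F(Y)$ \emph{reduced} if $f\mapsto fu$ is injective on $\Hom(Y,L)$ for every simple $L$. By half exactness this means that $u$ comes from no maximal subobject of $Y$. Equivalently, any $f\colon W\to Y$ with $u\in\im F(f)$ is an epimorphism. In particular, a reduced generating element is minimal.

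\begin{lemma}\label{lem:length}
Let $F$ be a half exact functor on a length category with enough projectives, and put $d_L=\dim_{\End(L)}F(L)$. If $F$ has a generating element then $\sum_Ld_L<\infty$. If $\sum_Ld_L<\infty$ then $F$ has a reduced generating element.
\end{lemma}

\begin{proof}
If $u\in F(Y)$ is generating, then $\sum d_L$ is at most the length of $Y$.

Suppose the sum is finite, and fix a projective $P$ mapping onto $\bigoplus L^{d_L}$. If $u\in F(Y)$ is reduced, then the top of $Y$ is a quotient of $\bigoplus L^{d_L}$, so $Y$ is a quotient of $P$. We may therefore choose a reduced $u\in F(Y)$ with $Y$ of maximal length.

Given $w\in F(W)$, let $Y'\subset Y\oplus W$ be minimal such that $(u,w)$ is the image of some $u'\in F(Y')$. Then $u'$ is reduced. The projection $Y'\to Y$ is an epimorphism because $u$ is reduced, so it is an isomorphism by maximality. The composite $Y\simeq Y'\to W$ sends $u$ to $w$.
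\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:length}]
By Theorem \ref{thm:main} we may assume that $\A_Z$ and $\A_U$ have enough projectives. Every $E_Q$ has supports by Lemma \ref{lem:supp}. For $V\in\A_Z$ put $d(V)=\sum_L\dim_{\End(L)}\Hom(V,\Phi L)$. By Theorem \ref{thm:main} and Lemma \ref{lem:length}, $\A$ has enough projectives exactly when $d(Q)<\infty$ for all projective $Q$. Now $d(S)\le d(Q)$ if $S$ is a quotient of $Q$, and $d(Q)$ is at most the sum of $d(S)$ over the composition factors of $Q$. So this condition is equivalent to \eqref{eq:sum}.
\end{proof}

\begin{cor}
A length category $\A$ with a stratification by a finite poset has enough projectives if and only if every stratum category does and
\[
\sum_{L\in\A}\dim_{\End(L)}\Ext^1_\A(S,L)<\infty\quad\text{for each simple }S\in\A .
\]
\end{cor}

\begin{proof}
If $S=P/K$ with $P$ projective, the sum is at most the length of $K$. Finiteness of the sums passes to Serre subcategories and implies \eqref{eq:sum}. Now use Theorem \ref{thm:length} and induction on the poset.
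\end{proof}

\subsection{Grothendieck categories}

\begin{thm}\label{thm:groth}
Let $\A$ be complete and cocomplete with a generator $G$, and let $\A_U$ have enough projectives. Then $\A$ has enough projectives if and only if $\A_Z$ does and products in $\A$ are exact.
\end{thm}

Call a morphism $X'\to X$ \emph{liftable} if it factors through every epimorphism onto $X$. Since epimorphisms are stable under pullback, liftable morphisms form a two-sided ideal. This ideal contains the morphisms that factor through a projective, and the image of a liftable idempotent is projective. Step 1 below is the existence of projective effacements, due to Roos \cite[Theorem 1.3]{Roo06}. Step 3 is a version of Freyd's method for splitting idempotents \cite{Fre66}.

\begin{proof}[Proof of Theorem \ref{thm:groth}]
Suppose $\A$ has enough projectives. Then so does $\A_Z$, by (P1). Products are exact, because a map from a projective lifts along any product of epimorphisms. For the converse it suffices, by (P5), to show that each projective $Q\in\A_Z$ is a quotient of a projective of $\A$.

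\emph{Step 1. Every $X\in\A$ is the target of a liftable epimorphism.}
Consider the subsets $I\subset\Hom(G,X)$ for which $G^{(I)}\to X$ is an epimorphism. For any epimorphism $q$ onto $X$, one of these maps factors through $q$: take $I$ to be the image of $\Hom(G,q)$. So the pullback of $\prod_IG^{(I)}\to\prod_IX$ along the diagonal of $X$ is liftable. It is an epimorphism because products are exact.

\emph{Step 2. An idempotent modulo projectives.}
Choose a liftable epimorphism $\pi\colon X\to Q$. The map $i^*X\to Q$ has a section. Replacing $X$ by the preimage of that section, we may assume $i^*\ker\pi=0$. Then $\ker\pi$ is a quotient of a projective $j_!Y$.

Let $q\colon X'\to X$ be a liftable epimorphism, and choose $s\colon X\to X'$ with $\pi qs=\pi$. The endomorphism $f=qs$ is liftable and $\pi f=\pi$. Thus $1-f$ takes values in $\ker\pi$, and the liftable map $(1-f)f\colon X\to\ker\pi$ factors through $j_!Y$. Writing $\equiv$ for equality modulo morphisms that factor through projectives, we have $f^2\equiv f$.

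\emph{Step 3. The map $f$ factors through a projective.}
Let $f$ act diagonally on $S=\bigoplus_{n\ge0}X$. We still have $f^2\equiv f$, since coproducts of projectives are projective. Let $\sigma,\tau$ be the two shifts of $S$, so that $\tau\sigma=1$ and $1-\sigma\tau$ is the projection $e_0$ onto the first summand. Put
\[
\theta=1-f+f\sigma,\qquad\rho=1-f+f\tau .
\]
Then $\rho\theta\equiv1$ and $\theta\rho\equiv1-fe_0$. Write $1-\rho\theta=cd$ with $d\colon S\to P$, $c\colon P\to S$ and $P$ projective. Then
\[
e=1-\begin{pmatrix}\theta\\ d\end{pmatrix}\begin{pmatrix}\rho&c\end{pmatrix}\equiv\begin{pmatrix}fe_0&0\\0&0\end{pmatrix}
\]
is an idempotent endomorphism of $S\oplus P$, and it is liftable because $f\colon X\to X$ is. Its image is projective, so $e\equiv0$. Hence $f\colon X\to X$ factors through a projective, and so does the epimorphism $\pi=\pi f$.
\end{proof}

\begin{cor}
Let $\A$ be a Grothendieck category with a stratification by a finite poset, in which every stratum category has enough projectives. Then $\A$ has a projective generator if and only if its products are exact.
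\end{cor}

\begin{proof}
In Theorem \ref{thm:groth}, the subcategory $\A_Z=\ker j^*$ is closed under products and coproducts, and has the generator $i^*G$. So we can induct on the poset.
\end{proof}

\begin{remark}
The hypothesis on $\A_U$ cannot be dropped, even when $\A_Z=0$. There are nonzero Grothendieck categories with exact products and no nonzero projectives \cite[Section 4]{Roo06}.
\end{remark}

\section{Categories that are finite over a noetherian ring}\label{sec:finite}

In this section $R$ is a commutative noetherian ring, and all categories and functors are $R$-linear. From now on a \emph{projective generator} is a projective $G$ such that every object is a quotient of some $G^n$ with $n$ finite. By Morita theory, an abelian category is finite over $R$ exactly when it has a projective generator $G$ with $\End(G)$ finitely generated over $R$. The lemmas on functors below are in the spirit of \cite[\S7]{EGA3} and \cite{Har98}.

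\begin{lemma}\label{lem:noeth}
Let $\A_Z$ and $\A_U$ be finite over $R$. Then the objects of $\A$ are noetherian, and its $\Hom$ and $\Ext^1$ modules are finitely generated. If $i^*P$ is a projective generator of $\A_Z$ for some projective $P\in\A$, then $\A$ is finite over $R$.
\end{lemma}

\begin{proof}
For an ascending chain $X_n\subset X$, the chain $j^*X_n$ is constant from some index $m$ onwards. The later quotients $X_n/X_m$ lie in the noetherian object $i^!(X/X_m)$, so the chain stops. Finiteness of $\Hom$ follows from the exact sequence
\[
0\to\Hom(i^*X,i^!X')\to\Hom(X,X')\to\Hom(j^*X,j^*X').
\]
Let $G$ be a projective generator of $\A_U$. Since $tX\simeq(j_!G)^n/K$ for some $K$, the module $\Ext^1(tX,X')$ is a quotient of $\Hom(K,X')$. The module $\Ext^1(i^*X,X')$ is finitely generated by (P3) and Lemma \ref{lem:basic}(ii). Finally, $P\oplus j_!G$ is a projective generator by (P5).
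\end{proof}

We also use a standard fact about $\Ext^2$. The Yoneda product of $\alpha\in\Ext^1(K,V')$ with an extension $0\to K\to E\to V\to0$ vanishes exactly when $\alpha$ comes from $\Ext^1(E,V')$. This criterion involves only $\Ext^1$. Hence $\Ext^2$ in a Serre subcategory embeds in $\Ext^2$ in the ambient category, and $\Ext^2$ in the heart of a $t$-structure on $\D$ embeds in $\Hom_\D(-,-[2])$.

\subsection{Complete local rings}
Here $R$ is complete local with maximal ideal $\m$.

\begin{thm}\label{thm:local}
Let $\A$ be an $R$-linear abelian category with a stratification by a finite poset. Then $\A$ is finite over $R$ if and only if every stratum category is finite over $R$ and all the $R$-modules $\Ext^2_\A(X,X')$ are finitely generated.
\end{thm}

We need two lemmas. Call a functor $T$ with values in $\rmod R$ \emph{continuous} if $T(X)\to\varprojlim T(X/\m^nX)$ is bijective for all $X$.

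\begin{lemma}\label{lem:cont}
Suppose that the objects of $\A$ are noetherian, and that its $\Hom$, $\Ext^1$ and $\Ext^2$ modules are finitely generated. Then $\Hom(X_0,-)$ and $\Ext^1(X_0,-)$ are continuous for every $X_0$.
\end{lemma}

\begin{proof}
Put $T=\Ext^k(X_0,-)$ and $T'=\Ext^{k+1}(X_0,-)$, where $k\in\{0,1\}$. Let $x\in\m$, and choose $c$ such that $x$ is a monomorphism on $X'=x^cX$. The exact sequences
\[
0\to X'\xrightarrow{x^n}X\to X/x^{n+c}X\to0
\]
form an inverse system with transition maps $x$ on $X'$. They give exact sequences
\[
0\to T(X)/x^nI\to T(X/x^{n+c}X)\to T'(X'),
\]
where $I\supset x^cT(X)$ is the image of $T(X')$. The first terms have limit $T(X)$ by completeness. The last terms have limit zero by Krull's intersection theorem. So $T(X)\simeq\varprojlim T(X/x^nX)$.

Apply this successively to generators $x_1,\dots,x_d$ of $\m$. The result follows, since the ideals $(x_1^{n_1},\dots,x_d^{n_d})$ and the powers of $\m$ are mutually cofinal.
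\end{proof}

\begin{lemma}\label{lem:contgen}
Let $B$ be a module-finite $R$-algebra. Every continuous half exact functor $T\colon\rmod B\to\rmod R$ has a minimal generating element.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:length}, the restriction of $T$ to $\rmod(B/\m^nB)$ has a reduced generating element $u_n\in T(Y_n)$ for each $n\geq1$. The image of $u_{n+1}$ in $T(Y_{n+1}/\m^nY_{n+1})$ is another one. By uniqueness we may assume that $Y_{n+1}/\m^nY_{n+1}=Y_n$ and that $u_{n+1}$ maps to $u_n$. Then $Y=\varprojlim Y_n$ is finitely generated with $Y/\m^nY=Y_n$, and the $u_n$ define $u\in T(Y)$.

For any $W$, the maps $\Hom(Y,W/\m^nW)\to T(W/\m^nW)$ are surjective with kernels of finite length. By the Mittag-Leffler criterion their limit $\Hom(Y,W)\to T(W)$ is surjective. If $fu=u$, then $f$ is invertible on each $Y_n$ and hence on $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
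Finite generation of $\Ext^2$ passes to Serre subcategories. By induction it therefore suffices to treat a single recollement.

Suppose $\A$ is finite over $R$, with projective generator $G$. Its $\Ext$ modules are finitely generated. It has projective covers, because module-finite $R$-algebras are semiperfect. By Theorem \ref{thm:main}, $i^*G$ and $j^*G$ have projective covers in $\A_Z$ and $\A_U$, and these are projective generators. Their endomorphism rings are finite over $R$ since $i_*$ and $j_*$ are fully faithful.

Conversely, let $Q$ be a projective generator of $\A_Z$. Lemma \ref{lem:cont} applies to $\A$, by Lemma \ref{lem:noeth}. We claim that $F_Q\simeq\Ext^1(Q,j_{!*}(-))$ is continuous. For $X=j_{!*}W$, (P3) gives exact sequences
\[
0\to K_n\to X/\m^nX\to j_{!*}(W/\m^nW)\to0,\qquad K_n=i^!(X/\m^nX).
\]
The modules $\Hom(Q,K_n)=\Hom(Q,X/\m^nX)$ have finite length, and their limit is $\Hom(Q,X)=0$. Since $Q$ generates $\A_Z$, for each $n$ some transition map $K_{n'}\to K_n$ is zero. So the systems $X/\m^nX$ and $j_{!*}(W/\m^nW)$ are pro-isomorphic, and the claim follows from the continuity of $\Ext^1(Q,-)$.

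By Lemmas \ref{lem:contgen} and \ref{lem:min}, $F_Q$ has an admissible element $u$. On $\A_Z$ the functor $\Ext^1(M(u),-)$ is continuous. It is also left exact there, because $\Hom(M(u),-)\simeq\Hom(Q,-)$ is exact. By the same two lemmas it is representable. Theorem \ref{thm:class} and Lemma \ref{lem:noeth} finish the proof.
\end{proof}

\subsection{Hearts of glued $t$-structures}
Let $R$ again be any commutative noetherian ring. Consider a recollement of triangulated categories $\D_Z\to\D\to\D_U$, whose functors we write in bold. Given $t$-structures on $\D_Z$ and $\D_U$, equip $\D$ with the glued $t$-structure. The hearts form a recollement \eqref{rec}, with $i^*=H^0\mathbf i^*$ and $j_*=H^0\mathbf j_*$ \cite[\S1.4]{BBD82}.

\begin{thm}\label{thm:heart}
Let $\A_Z$ and $\A_U$ be finite over $R$, and let $Q$ be a projective generator of $\A_Z$. Suppose that
\begin{enumerate}
\item[(a)] the functors $H^n\mathbf i^*\mathbf j_*\colon\A_U\to\A_Z$ are zero for all large $n$;
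\item[(b)] the functor $\Hom_{\D_Z}(Q,-[2])$ on $\A_Z$ has supports.
\end{enumerate}
Then $\A$ is finite over $R$. Condition \textup{(b)} holds if the functors $\Hom_{\D_Z}(Q,-[n])$ on $\A_Z$ have finitely generated values and are zero for all large $n$.
\end{thm}

The admissible element is supplied by the following lemma.

\begin{lemma}\label{lem:delta}
Let $B$ be a module-finite $R$-algebra. Let $T^n\colon\rmod B\to\rmod R$, for $n\in\ZM$, be an exact $\delta$-functor with $T^n=0$ for all large $n$. Then every $T^n$ has an admissible generating element. If $T^n$ is left exact, it is representable.
\end{lemma}

\begin{proof}
\emph{Step 1. Relations of an admissible element.}
Let $u\in T^k(Y)$ be admissible. Choose finitely many generators of the $R$-module $\{h\colon Y\to B\mid hu=0\}$. They are the components of a map $d\colon Y\to P$ with $P$ free and $du=0$. Any $h\colon Y\to W$ with $hu=0$ lifts to a map into a free module that also kills $u$. Therefore
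\begin{equation}\label{eq:rel}
hu=0\iff h\text{ factors through }d .
\end{equation}

\emph{Step 2. A generating element.}
We argue by descending induction on $n$, starting from the zero functor. Let $u\in T^{n+1}(Y)$ be admissible, and let $d$ be as in Step 1. Let $\bar d\colon Y\to I$ be the surjection onto the image of $d$, and consider
\begin{equation}\label{eq:s1}
0\to I\to P\to C\to0 .
\end{equation}
As $du=0$, we have $\bar du=\delta v$ for some $v\in T^n(C)$. Choose $w\in T^n(B^s)$ whose components generate the $R$-module $T^n(B)$. Every element of every $T^n(B^r)$ is then an image of $w$. We show that $z=(v,w)\in T^n(C\oplus B^s)$ is generating.

Given $x\in T^n(W)$, choose an exact sequence
\begin{equation}\label{eq:s2}
0\to K\xrightarrow{\iota}B^r\to W\to0 .
\end{equation}
Write $\delta x=a'u$ with $a'\colon Y\to K$. Since $\iota a'u=0$, we have $\iota a'=bd$ for some $b\colon P\to B^r$. This $b$ induces a morphism $(a,b,f)$ from \eqref{eq:s1} to \eqref{eq:s2} with $a\bar d=a'$. Then $\delta(fv)=a\bar du=\delta x$. So $x-fv$ comes from $T^n(B^r)$, and is an image of $w$.

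\emph{Step 3. The element $z$ is admissible.}
Let $h=(f,g)\colon C\oplus B^s\to W$ kill $z$. Lift $f$ to a morphism $(a,b,f)$ from \eqref{eq:s1} to \eqref{eq:s2}. As $g$ factors through $B^r$, we have $\delta(gw)=0$, and so $a\bar du=\delta(fv)=0$. By \eqref{eq:rel}, $a\bar d=cd$ for some $c\colon P\to K$. Then $b-\iota c$ vanishes on $I$, and induces a lift of $f$ to $B^r$.

Thus $h$ factors through a free module, so it has a lift $h'$ along any epimorphism $q\colon W'\to W$. The element $h'z$ comes from $T^n(\ker q)$. By Step 2 it equals $h''z$ for some $h''$ with $qh''=0$. Now $h'-h''$ is a lift of $h$ that kills $z$.

\emph{Step 4. The left exact case.}
Let $T^k$ be left exact, take $u$ and $d$ as in Step 1, and let $\kappa\colon Y'\to Y$ be the kernel of $d$. Then $u=\kappa u'$ for some $u'\in T^k(Y')$, which is again generating. Write $u'=ru$. By \eqref{eq:rel}, $1-\kappa r$ factors through $d$, so $r\kappa=1$. If $hu'=0$, then $hr$ factors through $d$, so $h=hr\kappa=0$. Thus $u'$ represents $T^k$.
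\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heart}]
For $W\in\A_U$, the cone of $j_*W\to\mathbf j_*W$ lies in $\D_Z^{\ge1}$. Hence $\Phi W\simeq H^0\mathbf i^*\mathbf j_*W$. So $F_Q$ is the degree zero term of the exact $\delta$-functor $\Hom(Q,H^n\mathbf i^*\mathbf j_*(-))$. By (a) and Lemma \ref{lem:delta}, it has an admissible element. The functor $E_Q$ embeds in $\Hom_{\D_Z}(Q,-[2])$, so it has supports by (b). Now apply Theorem \ref{thm:class} and Lemma \ref{lem:noeth}.

For the last statement, $\Hom_{\D_Z}(Q,-[1])$ vanishes on $\A_Z$. So $\Hom_{\D_Z}(Q,-[2])$ is left exact, and it is representable by Lemma \ref{lem:delta}.
\end{proof}

\section{Perverse sheaves}\label{sec:perv}

In this section $R$ is a commutative noetherian ring of finite global dimension. This is the setting for constructible sheaves in \cite{Ach21} and \cite[Chapter V]{Bor84}. Let $X=\bigcup_{\lambda\in\Lambda}X_\lambda$ be a topologically stratified space with finitely many connected strata, and let $p\colon\Lambda\to\ZM$ be any perversity. Write ${}^pP_\Lambda(X,R)$ for the category of $p$-perverse sheaves that are constructible for this stratification, with finitely generated stalks. Write $\Loc^{ft}(X_\lambda,R)$ for the category of local systems with finitely generated stalks. Varieties are complex and quasiprojective.

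\begin{thm}\label{thm:perv}\leavevmode
\begin{enumerate}
\item[(i)] If every $\pi_1(X_\lambda)$ is finite, then ${}^pP_\Lambda(X,R)$ is finite over $R$.
\item[(ii)] Let $X$ be a variety with an algebraic Whitney stratification. Then ${}^pP_\Lambda(X,R)$ is finite over $R$ if and only if every $\Loc^{ft}(X_\lambda,R)$ is.
\item[(iii)] Let a linear algebraic group $G$ act on a variety $X$ with finitely many orbits. Then the category $P_G(X,R)$ of equivariant perverse sheaves is finite over $R$.
\end{enumerate}
\end{thm}

\begin{proof}
We prove finiteness by induction on the number of strata or orbits. Let $Z$ be a closed one and let $U$ be its complement. It suffices to check (a) and (b) of Theorem \ref{thm:heart}.

Perverse sheaves on $U$ have no ordinary cohomology above degree $\max p$. Direct image along $U\to X$ has finite cohomological dimension, and the $t$-structure on $Z$ is a shift of the ordinary one. This gives (a). In case (iii) the same argument applies after forgetting equivariance.

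For (b) in case (i), ignore the shift and let $\rho\colon\tilde Z\to Z$ be the universal cover, which is finite. Take $Q=\rho_!\underline R$, the regular representation of $\pi_1(Z,z)$. Since $H_1(\tilde Z,\ZM)=0$, there are isomorphisms, natural in the local system $V$,
\[
\Hom_{\D_Z}(Q,V[2])\simeq H^2(\tilde Z,V_z)\simeq\Hom_\ZM(H_2(\tilde Z,\ZM),V_z).
\]
This functor has supports: for $\xi\colon H_2(\tilde Z,\ZM)\to V_z$, take the $R[\pi_1(Z,z)]$-submodule generated by the image of $\xi$.

In case (iii), write $Z=G/H$. Then $\D_Z$ is equivalent to the category of bounded complexes on $BH$ whose cohomology sheaves are local systems of finite type \cite[\S\S2.6, 2.7]{BL94}. The preceding argument applies to the finite universal cover $BH^\circ\to BH$.

In case (ii), $\Hom_{\D_Z}(Q,V[n])=H^n(Z,R\mathcal Hom(Q,V))$. The cohomology sheaves of $R\mathcal Hom(Q,V)$ are local systems with stalks $\Ext^k_R(Q_z,V_z)$, and $Z$ has the homotopy type of a finite CW complex. So these modules are finitely generated, and they vanish for $n>2\dim_{\mathbb C}Z+\operatorname{gldim}R$. Condition (b) follows from the last sentence of Theorem \ref{thm:heart}.

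It remains to prove the converse in (ii). Taking ${}^pH^0$ of the restriction to $X_\lambda$ is a right exact, essentially surjective functor to $\Loc^{ft}(X_\lambda,R)$. Let $L$ be the image of a projective generator, viewed as an $R[\pi_1(X_\lambda)]$-module, and let $J$ be its annihilator. Every local system is a quotient of some $L^n$, so it is killed by $J$. Thus $\Loc^{ft}(X_\lambda,R)$ is the category of finitely generated modules over $R[\pi_1(X_\lambda)]/J$. This algebra embeds in $\End_R(L)$, so it is module-finite.
\end{proof}

\begin{cor}\label{cor:integral}
Let $X$ be a variety with an algebraic Whitney stratification whose strata have finite fundamental groups, and let $p$ be a perversity. There is a ring $B$, finitely generated as an abelian group, such that
\[
{}^pP_\Lambda(X,\ZM)\simeq\rmod B\qquad\text{and}\qquad{}^pP_\Lambda(X,\km)\simeq\rmod(B\otimes_\ZM\km)
\]
for every field $\km$.
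\end{cor}

\begin{proof}
Let $\PC$ be a projective generator over $\ZM$ and put $B=\End(\PC)$. Let $R$ be the prime ring of $\km$. We first find a projective generator $\PC_0$ over $R$ with endomorphism ring $B\otimes R$.

If $R=\ZM$, take $\PC_0=\PC$. If $R=\FM_\ell$, take $\PC_0={}^pH^0(\PC\otimes^L\FM_\ell)$. Restriction of scalars to $\ZM$ is $t$-exact and conservative, and it turns $\PC\otimes^L\FM_\ell$ into the cone of $\ell\colon\PC\to\PC$. So this complex lies in perverse degrees $\le0$, and $\PC_0$ restricts to $\PC/\ell\PC$. By adjunction $\Hom_{\FM_\ell}(\PC_0,\FC)\simeq\Hom_\ZM(\PC,\FC)$ for perverse $\FC$. Hence $\PC_0$ is a projective generator, and $\End(\PC_0)\simeq B/\ell B$.

Now $\km$ is flat over $R$, and extension of scalars commutes with the sheaf operations on constructible complexes \cite[Chapter 2]{Ach21}. So $-\otimes_R\km$ is $t$-exact, commutes with intermediate extension, and satisfies
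\[
\Hom(\FC\otimes\km,\FC'\otimes\km[n])\simeq\Hom(\FC,\FC'[n])\otimes\km .
\]
For a finite group $\pi$, every simple $\km[\pi]$-module is a summand of $L\otimes_R\km$, where $L=\ZM[\pi]$ in characteristic zero and $L=\FM_\ell[\pi]/\mathrm{rad}$ in characteristic $\ell$. So every simple perverse sheaf $\mathcal S$ over $\km$ is a summand of $\FC\otimes\km$ for some perverse $\FC$ over $R$. It follows that $\Ext^1(\PC_0\otimes\km,\mathcal S)=0$ and that $\mathcal S$ is a quotient of $\PC_0\otimes\km$. As ${}^pP_\Lambda(X,\km)$ is a length category, $\PC_0\otimes\km$ is a projective generator. Its endomorphism ring is $B\otimes\km$.
\end{proof}

\section{Examples}\label{sec:ex}

In each example of this section, $\A_Z$ and $\A_U$ have enough projectives and $\A$ does not. Together they show that the three requirements in Theorem \ref{thm:class}(2), namely generation, representability and admissibility, are separate obstructions.

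\begin{ex}[No generating element]
Let $\Phi\colon\A_U\to\A_Z$ be any left exact functor between abelian categories. The triples $(V,W,u\colon V\to\Phi W)$ form an abelian category $\A$. It has a recollement in which $j^*$, $i^*$ and $i^!$ send a triple to $W$, $V$ and $\ker u$, and
\[
j_!W=(0,W,0),\qquad j_*W=(\Phi W,W,1).
\]
Thus $i^*j_*=\Phi$. As $i^*$ is exact, every $2$-extension between objects of $\A_Z$ is equivalent to one in $\A_Z$, so $E_Q=0$.
\begin{enumerate}
\item[(i)] Let $\Phi=\mathbb R\otimes_{\mathbb Q}-\colon\rmod\mathbb Q\to\rmod\mathbb R$. Then $\A$ is a length category with two simple objects, and the sum \eqref{eq:sum} is $\dim_{\mathbb Q}\mathbb R$. So $\Ext^1$-finiteness cannot be deleted from Wiggins' theorem.
\item[(ii)] Let $\Phi$ be the forgetful functor from finite dimensional $\ZM$-graded vector spaces to finite dimensional vector spaces. Then $\A$ is an $\Ext^1$-finite length category, and \eqref{eq:sum} has infinitely many nonzero terms. So the hypothesis on the number of simple objects cannot be deleted either.
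\item[(iii)] Let $\Phi$ be the torsion submodule functor on $\rmod\ZM_\ell$. Each element of $\Phi(Y)$ has finite order and these orders are unbounded, so $\Phi$ has no generating element. Neither does $F_Q$ for $Q\ne0$, since $\Phi$ is a summand of it. By Lemma \ref{lem:noeth}, this shows that $\Ext^2$ cannot be replaced by $\Ext^1$ in Theorem \ref{thm:local}.
\item[(iv)] The torsion functor on all $\ZM_\ell$-modules commutes with filtered colimits, and gives a Grothendieck category $\A$. The argument of (iii) applies to it. So exactness of products is not automatic in Theorem \ref{thm:groth}.
\end{enumerate}
\end{ex}

\begin{ex}[$E_Q$ is not representable]
Let $\A'$ be the category of diagrams $a\colon V\to W$, $b\colon W\to V$ in $\rmod\ZM_\ell$ with $ab=0$. It is finite over $\ZM_\ell$. It has a recollement in which $j^*$, $i^*$ and $i^!$ send $(V,W,a,b)$ to $W$, $\cok b$ and $\ker a$, and
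\[
j_!W=(W,W,0,1),\qquad j_*W=(W,W,1,0).
\]
Let $\A\subset\A'$ consist of the objects for which $ba$ is killed by a power of $\ell$. This subcategory is closed under subobjects, quotients and finite sums, and it contains the images of $i_*$, $j_!$ and $j_*$. So it has a recollement with the same outer terms. In both recollements $\Phi$ and $\Psi$ are the identity, and every $F_Q$ is representable.

Let $X_n\in\A$ have $V=(\ZM/\ell^n)^2$ and $W=\ZM/\ell^n$, with $a(v_1,v_2)=v_1$ and $b(w)=(0,w)$. Suppose a projective $P\in\A$ maps onto $i_*\ZM_\ell$. The resulting epimorphism $P\to i^*X_n=\ZM/\ell^n$ lifts to $X_n$, and the image of the lift contains a vector $(1,v_2)$. So $\ell^{n-1}ba\ne0$ on $P$ for every $n$, which is a contradiction. Hence no criterion involving only $\A_Z$, $\A_U$, $\Phi$ and $\Psi$ can replace Theorem \ref{thm:main}.
\end{ex}

\begin{ex}[Generating but not admissible]
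This example shows that Theorem \ref{thm:local} fails over $\ZM$. It rests on the fact that a summand of an $\Ext$ functor need not be an $\Ext$ functor, a phenomenon found by Auslander \cite{Aus69}.

Let $B=\ZM[x]/(x^2-6x)$ and $L=B/(x-6)$. Subscripts $(2)$ and $(3)$ denote localisation at these primes. An object of $\A$ consists of $V\in\rmod\ZM_{(2)}$, $W\in\rmod B$ and $\ZM_{(2)}$-linear maps
\[
a\colon V\to W_{(2)},\qquad b\colon W_{(2)}\to V,\qquad ab=x,\quad ba=6 .
\]
There is a recollement with $\A_Z=\rmod\FM_2$ and $\A_U=\rmod B$. The functors $j^*$, $i^*$ and $i^!$ give $W$, $\cok b$ and $\ker a$, and
\[
j_!W=\bigl(W_{(2)}/(x-6)W_{(2)},\,W,\,x,\,1\bigr),\qquad
j_*W=\bigl(\ker(x-6)_{(2)},\,W,\,1,\,x\bigr).
\]
Write $\underline{\Hom}$ for morphisms modulo those that factor through projectives. Then
\[
\Phi W=(\ker(x-6)/xW)_{(2)}\simeq\underline{\Hom}_B(L,W)_{(2)} .
\]
As $\underline{\Hom}_B(L,W)$ is killed by $6$, the functor $\Phi$ is a quotient of $\Hom_B(L,-)$. So every $F_Q$ has a generating element. Every $E_Q$ has supports, by Lemma \ref{lem:supp}.

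Suppose $Q=\FM_2^m$ with $m\ge1$, and let $u\in F_Q(Y)$ be admissible. Since $F_Q(B)=0$, a morphism kills $u$ exactly when it factors through a projective. Therefore
\[
\underline{\Hom}_B(Y,-)\simeq\underline{\Hom}_B(L^m,-)_{(2)} .
\]
The rings $B_{(2)}$ and $B_{(3)}$ are local. Localising at $3$ shows that $Y_{(3)}$ is projective, hence free. Localising at $2$ and using the Yoneda lemma shows that $Y_{(2)}$ and $L^m_{(2)}$ are isomorphic up to free summands. Let $r$ be the multiplicity of the eigenvalue $6$ of $x$ on $Y\otimes\mathbb Q$, minus that of the eigenvalue $0$. The first localisation gives $r=0$ and the second gives $r=m$. This contradiction shows that $i^*P=0$ for every projective $P\in\A$.

Nevertheless all $\Ext^2$ modules of $\A$ are finitely generated. For $\Ext^2(tX,X')$ this follows from Lemma \ref{lem:noeth} by dimension shifting, as $tX$ is a quotient of a projective. It remains to treat $\Ext^2(\FM_2,X')$. The object $M=j_*L$ has $i^*M=\FM_2$, and $\Hom(M,-)_{(2)}$ is the exact functor $(V,W,a,b)\mapsto V$. So every class in $\Ext^1(M,-)$, and hence every class in $\Ext^2(M,-)$, has odd order. As $\Ext^2(\FM_2,X')$ is killed by $2$, it maps to zero in $\Ext^2(M,X')$. It is therefore a quotient of the finitely generated module $\Ext^1(tM,X')$.
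\end{ex}

\end{document}
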